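\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\S{\Sigma}
\def\p{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[]{Quasi-local charged Penrose inequalities via smooth extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and McCormick bounded the quasi-local mass of a compact charged region, measured against a Reissner--Nordstr\"om reference, from below in terms of the horizon area and the electric charge. Their proof attaches an asymptotically flat exterior along a corner, and so depends on three charged Penrose inequalities for manifolds with corners.

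We give a shorter proof that needs none of these. The parabolic equation that produces the exterior is started slightly inside the region instead of at its boundary. The resulting extension is smooth, satisfies the energy condition exactly, and has the same outermost horizon as the region. All three quasi-local inequalities then follow from their counterparts for smooth manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Penrose \cite{Penrose} argued that the area of a black hole should bound the total mass of a spacetime from below. For time-symmetric data this is a theorem of Huisken and Ilmanen \cite{HI} and of Bray \cite{Bray}. In the presence of an electric field, and under hypotheses recalled in Section \ref{S-Setup}, the bound improves to
\begin{equation}\label{eq-RPI}
\m_{ADM}\geq\left(\frac{|\S_H|}{16\pi}\right)^{1/2}\left(1+\frac{4\pi q^2}{|\S_H|}\right),
\end{equation}
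where $\S_H$ is the horizon and $q$ is the charge \cite{Jang,KWY15,KWY17,Mc}.

A quasi-local Penrose inequality replaces $\m_{ADM}$ with an integral over the boundary of a compact region. Such inequalities were found for the Brown--York mass by Shi and Tam \cite{ST07} and Miao \cite{Miao09}, for a Schwarzschild reference by Lu and Miao \cite{LM}, and for other static references by Chen \cite{Chen}. Alaee, Khuri and Yau \cite{AKY} obtained versions involving charge and angular momentum. This article concerns the inequalities of Chen and McCormick \cite{CM}, which contain the whole right-hand side of \eqref{eq-RPI} and are sharp on Reissner--Nordstr\"om manifolds.

All data below are smooth. A minimal boundary component of a manifold is called an \emph{outermost horizon} if the manifold contains no other closed minimal surface. We write $\Phi=E\cdot\nu$ for the outward normal component of the electric field. In the reference manifold, $V$ is the static potential, and $H_o$ and $\overline\Phi$ denote the mean curvature and the normal component of the field.

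\begin{thm}[Chen--McCormick]\label{thm-main}
Let $(\Omega,g)$ be a compact connected $3$-manifold whose boundary components are an outermost horizon $\S_H$ and a surface $\S$ of mean curvature $H>0$. Let $E$ be a vector field on $\Omega$ with $R(g)\geq2|E|^2$. Suppose that $\S$ is isometric to a surface $\S_0$ in the Reissner--Nordstr\"om manifold of mass $\overline m\geq0$ and charge $\overline Q$, and that $\S_0$ is admissible in the sense of Definition \ref{def-adm}. This holds in particular under the convexity condition $(\dagger)$ when $\overline m>0$, and under $(\dagger\dagger)$ when $\overline m=0$. Then
\begin{equation}\label{eq-main}
\frac1{8\pi}\int_\S V(H_o-H+f_0)\,d\S\geq\left(\frac{|\S_H|}{16\pi}\right)^{1/2}\left(1+\frac{4\pi q^2}{|\S_H|}\right)-\overline m
\end{equation}
in each of the following cases.
\begin{enumerate}[\upshape (A)]
\item $R(g)\geq2|E|^2+4|\nabla\cdot E|$, $H>2|\overline\Phi-\Phi|$ and $4\pi\overline Q^2\leq|\S_H|$, with $q=\overline Q$ and $f_0=2|\overline\Phi-\Phi|$.
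\item $\nabla\cdot E\leq0$, $\overline\Phi\leq\Phi$ and $\overline Q\geq0$, with $q=\overline Q$ and $f_0=0$.
\item $\nabla\cdot E\geq0$, $\overline\Phi\geq\Phi$ and $Q(\S_H)\geq0$, with $q=Q(\S_H)$ and $f_0=0$.
\end{enumerate}
\end{thm}

\begin{remark}
The three cases are Theorems 1.4, 1.5 and 1.6 of \cite{CM}. The horizon is understood to be outermost there too, since those results are deduced from Theorems 1.1--1.3 of \cite{CM}, which assume it. Without this, a large minimal surface could hide behind a small neck. We do not use the assumption, made in \cite{CM} for \textup{(B)} and \textup{(C)}, that $\Omega$ is a cylinder.
\end{remark}

The proof in \cite{CM} builds an exterior by solving a parabolic equation, glues it to $\Omega$ along a corner, and smooths the corner as in \cite{Miao02,AKY}. Smoothing damages both the energy condition and the sign of $\nabla\cdot E$. These are repaired by doubling the manifold, solving a Poisson equation with weighted estimates, and making a conformal change. The conformal change moves the horizon, whose area and connectedness must then be controlled.

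We reverse the order of the first steps: we smooth first, and solve the parabolic equation afterwards. The objects we smooth are the metrics on the leaves of a foliation, the flux $2$-form, and the energy density of the matter. The conditions to be preserved are linear inequalities in the last two, so they survive averaging. The nonlinear constraint is then solved exactly for the lapse, starting just inside $\Omega$, and a pair of explicit barriers carries the solution past $\S$. Nothing needs repair and the horizon never moves, so Proposition \ref{prop-collar} below takes the place of Section 3 of \cite{CM} in all three cases. A second simplification is that one Riccati comparison handles both $(\dagger)$ and $(\dagger\dagger)$, replacing the separate analyses of a conformally related flow in \cite{Chen} and \cite{CM}. We bypass the inequalities with corners and do not reprove them.

Several ingredients are borrowed. The parabolic equation is due to Bartnik \cite{Bartnik93}, and was extended to general foliations by Smith and Weinstein \cite{SW}. The mollifier is that of Miao \cite{Miao02}, applied to forms in the manner of de Rham. Dividing the electric field by the lapse is taken from \cite{CM}. The monotonicity formula and the analysis at infinity follow \cite{ST02,LM,Chen}. They are quoted in \cite{CM}, and we include proofs to keep the article self-contained. For other treatments of corners without charge that avoid a global conformal change, see \cite{BMN,BH,AKM}. Apart from standard facts, the only result we quote is \eqref{eq-RPI} for smooth manifolds, which is also the starting point of \cite{CM}.

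Section \ref{S-Setup} fixes notation and states the smooth inequality. Section \ref{S-corner} extends the data smoothly past $\S$, and Section \ref{S-ext} continues the extension to infinity. Theorem \ref{thm-main} is proved in Section \ref{S-proof}.

\section{Setup and definitions}\label{S-Setup}

A complete connected triple $(M,g,E)$ is \emph{asymptotically flat} if, outside a compact set, $M$ is the exterior of a ball in $\mathbb R^3$, with $g_{ij}-\delta_{ij}=O_2(|x|^{-1})$, $E=O_1(|x|^{-2})$, and $R(g)$ and $\nabla\cdot E$ integrable. The charge of a closed surface $S$ is $Q(S)=\frac1{4\pi}\int_S\Phi$, where the normal points towards infinity. Its limit on large spheres is $Q_\infty$.

\begin{thm}[\cite{Jang,HI,KWY15,Mc}]\label{thm-smooth}
Let $(M,g,E)$ be smooth and asymptotically flat with $R(g)\geq2|E|^2$, and let its boundary be a connected outermost horizon $\S_H$. Then \eqref{eq-RPI} holds in each of the following cases.
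\begin{enumerate}[\upshape (A)]
\item $R(g)\geq2|E|^2+4|\nabla\cdot E|$, $\nabla\cdot E$ has compact support, $q=Q_\infty$ and $4\pi q^2\leq|\S_H|$.
\item $\nabla\cdot E\leq0$ and $q=Q_\infty\geq0$.
\item $\nabla\cdot E\geq0$ and $q=Q(\S_H)\geq0$.
\end{enumerate}
\end{thm}

Case (A) is Theorem 1.3 of \cite{KWY15}, with the energy condition corrected as in Section 3.3 of \cite{Mc}. Cases (B) and (C) are Theorems 3.2 and 3.1 of \cite{Mc}; note that $\S_H$ is a sphere by Lemma 4.1 of \cite{HI}.

The Reissner--Nordstr\"om manifold is given by
\[
\overline g=V^{-2}dr^2+r^2g_{S^2},\qquad V=\sqrt{1-\frac{2\overline m}{r}+\frac{\overline Q^2}{r^2}},\qquad \overline E=\frac{\overline Q}{r^2}V\p_r,
\]
on the unbounded interval of $r>0$ where $V>0$. It satisfies $R(\overline g)=2|\overline E|^2$, $\nabla\cdot\overline E=0$ and the static equation
\begin{equation}\label{eq-static}
\overline\nabla^2V=V\left(\Ric+2\overline E\otimes\overline E-|\overline E|^2\,\overline g\right).
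\end{equation}
A plane whose normal makes an angle $\beta$ with $\p_r$ has sectional curvature
\begin{equation}\label{eq-sec}
k_{1}\sin^2\beta+k_{2}\cos^2\beta,\qquad k_{1}=\frac{\overline Q^2}{r^4}-\frac{\overline m}{r^3},\qquad k_{2}=\frac{2\overline m}{r^3}-\frac{\overline Q^2}{r^4}.
\end{equation}

Let $\S_0$ be a closed connected surface in this manifold, and let $\S_s$ be obtained by following the outward normal geodesics for time $s\geq0$. We write $A$ for its shape operator, $H_o$ for its mean curvature, $\kappa$ for its least principal curvature, $\overline E^T$ for the tangential part of $\overline E$, and $\theta$ for the angle between its normal $\nu$ and $\p_r$. Along each normal geodesic, $r\sin\theta$ is constant by Clairaut's relation, and
\begin{equation}\label{eq-geod}
\p_sr=V\cos\theta,\qquad \p_sV=-rk_{1}\cos\theta.
\end{equation}
Hence if $\cos\theta>0$ initially, then $r$ increases at a linear rate and $\cos\theta$ is non-decreasing with limit $1$.

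\begin{definition}\label{def-adm}
The surface $\S_0$ is admissible if $\cos\theta>0$ on $\S_0$ and every $\S_s$, $s\geq0$, is smoothly immersed with $\kappa>0$ and
\[
P:=V\left(\det A-|\overline E^T|^2\right)+H_o\,\p_sV\geq0.
\]
\end{definition}

In this case each $\S_s$ is transverse to $\p_r$, and is therefore a radial graph over $S^2$. These graphs move strictly outward and foliate the exterior of $\S_0$, where we can write $\overline g=ds^2+\sigma_s$.

The two convexity conditions of \cite{CM} are conditions on $\S_0$ alone:
\begin{gather*}
\Ric(\nu,\nu)<0,\qquad r^2\kappa>C_1,\qquad r>C_2,\tag{$\dagger$}\\
\cos\theta>\delta,\qquad \rho>C,\qquad\rho^2\widetilde\kappa>C'.\tag{$\dagger\dagger$}
\end{gather*}
In the second, $\overline m=0$ and $\delta>0$ is arbitrary. The coordinate $\rho$ is defined by $r=\lambda\rho$ with $\lambda=1-\overline Q^2/(4\rho^2)$, so that $\lambda^{-2}\overline g=d\rho^2+\rho^2g_{S^2}$ is flat, and $\widetilde\kappa$ is the least principal curvature in this flat metric. The constants depend only on $\overline m$, $\overline Q$ and $\delta$. They are not given values in \cite{CM}, but are chosen so that the $\S_s$ form a convex foliation with $P>0$, and with Gauss curvature greater than $\overline\Phi^2$. Thus $\S_0$ is admissible for any such choice. We prove independently in Lemma \ref{lem-convex} that explicit constants ensure admissibility.

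\section{Smooth extension across the corner}\label{S-corner}

Consider a metric $\widehat g=ds^2+\widehat\sigma_s$ on the product of $\S$ with an interval, and a vector field $\widehat E=\phi\,\p_s+X$ with $X$ tangent to the leaves. Suppose the leaves have shape operator $A$, mean curvature $h>0$, Gauss curvature $K$ and Laplacian $\Delta$, and set
\[
a=K-\phi^2,\qquad b=\tfrac12\left(h^2+|A|^2\right)+|X|^2.
\]
For a positive function $u$, the lapse, define
\[
g_u=u^2ds^2+\widehat\sigma_s,\qquad E_u=u^{-1}\widehat E.
\]
The leaves have mean curvature $w=h/u>0$ with respect to $g_u$.

\begin{lemma}\label{lem-lapse}
The flux form $\iota_{E_u}dv_{g_u}=\iota_{\widehat E}\,dv_{\widehat g}$ does not depend on $u$. Given a function $\eta$, we have $\frac12\left(R(g_u)-2|E_u|^2\right)dv_{g_u}=\eta\,dv_{\widehat g}$ if and only if
\begin{equation}\label{eq-w}
\p_sw=\F(w)-\eta,\qquad\text{where}\quad\F(w):=-\Delta\Big(\frac hw\Big)+a\,\frac hw-b\,\frac wh.
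\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $dv_{g_u}=u\,dv_{\widehat g}$. The variation formula for mean curvature and the Gauss equation give
\[
\p_sw=-\Delta u-\frac u2\left(R(g_u)-2K+u^{-2}(h^2+|A|^2)\right).
\]
The second claim follows, since $|E_u|^2=\phi^2+u^{-2}|X|^2$.
\end{proof}

The useful feature of \eqref{eq-w} is that its coefficients contain only one $s$-derivative of $\widehat\sigma_s$, and none of $\widehat E$. They therefore stay bounded when a corner is smoothed.

In terms of $u$, equation \eqref{eq-w} reads
\[
h\,\p_su=u^2\Delta u+(\p_sh+b)u+\eta u^2-au^3.
\]
Smooth positive initial data give a unique smooth solution for a short time. By the Krylov--Safonov and Schauder estimates, it continues for as long as $u$ stays between two positive constants (see \cite{Lieberman}). For the reference data $(\overline g,\overline E)$ and $\eta=0$, the function $u\equiv1$ is a solution. Hence $\p_sH_o=a-b$ in that case, and the equation becomes
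\begin{equation}\label{eq-u}
H_o\,\p_su=u^2\Delta u+a(u-u^3).
\end{equation}

Now assume the hypotheses of Theorem \ref{thm-main}. Near $\S$ write $g=ds^2+\sigma_s$, where $-s$ is the distance to $\S$. Let $M$ be the union of $\Omega$ with the exterior $\S\times[0,\infty)$ of $\S_0$, with the product smooth structure across $s=0$.

\begin{prop}\label{prop-collar}
Let $f$ be a smooth function on $\S$ with $f_0\leq f<H$. For every small $\eps>0$ there are smooth data $(\widetilde g,\widetilde E)$ on $\Omega\cup\{0\leq s\leq\eps\}$ with the following properties.
\begin{enumerate}[\upshape (i)]
\item They equal $(g,E)$ outside the collar $\{|s|\leq\eps\}$, and the leaves of the collar have positive mean curvature.
\item They satisfy the conditions on $R$ and $\nabla\cdot E$ assumed of $(g,E)$ in the relevant case of Theorem \ref{thm-main}.
\item Near $s=\eps$ they equal $(u^2ds^2+\sigma_s,\,u^{-1}\overline E)$, where $u$ solves \eqref{eq-u}, and $H_o/u=H-f+O(\eps)$ on $\S_\eps$.
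\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the hypotheses as linear inequalities.} We work near $s=0$, with the orientation $ds\wedge d\S$, where $d\S$ is the area form of $\sigma_0$. Let $\mathbf 1_\pm$ be the indicator function of $\{\pm s>0\}$, and set
\begin{align*}
\omega&=\mathbf 1_-\,\iota_Edv_g+\mathbf 1_+\,\iota_{\overline E}\,dv_{\overline g},\\
\mu&=\tfrac12\,\mathbf 1_-\left(R(g)-2|E|^2\right)dv_g+f\,d\mathbf 1_+\wedge d\S.
\end{align*}
Here $d\mathbf 1_+\wedge d\S$ is the area measure of $\{s=0\}$. In the sense of distributions,
\[
d\omega=\mathbf 1_-(\nabla\cdot E)\,dv_g+(\overline\Phi-\Phi)\,d\mathbf 1_+\wedge d\S.
\]
The hypotheses thus give $\mu\geq0$ together with
\begin{equation}\label{eq-linear}
\text{(A)}\ \ \mu\pm2\,d\omega\geq0,\qquad\text{(B)}\ \ d\omega\leq0,\qquad\text{or}\qquad\text{(C)}\ \ d\omega\geq0.
\end{equation}

\emph{Step 2: averaging.} Fix $\zeta\in C_c^\infty((-1,1))$ with $\zeta\geq0$, $\zeta(0)>0$ and $|\zeta'|\leq\frac12$, and let $\varphi=\zeta/\int\zeta$. For $|\tau|\leq1$, the map
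\[
F_\tau(p,s)=\big(p,\,s+\tau\eps\zeta(s/\eps)\big)
\]
is an orientation-preserving diffeomorphism, equal to the identity outside a compact subset of $\{|s|<\eps\}$. Define
\[
\widehat T=\int_{-1}^1F_\tau^*T\,\varphi(\tau)\,d\tau.
\]
If a tensor $T$ is smooth up to $s=0$ from both sides, then $\widehat T$ is smooth. Indeed, where $\zeta(s/\eps)>0$ the substitution $t=s+\tau\eps\zeta(s/\eps)$ expresses $\widehat T$ as an integral against a smooth kernel, and near any other leaf only values of $T$ away from $s=0$ are involved. In particular $\chi:=\widehat{\mathbf 1_+}$ is a fixed smooth function of $s/\eps$, rising from $0$ to $1$ across the collar. It follows that $\widehat\sigma$, $\widehat\omega$ and $\widehat\mu$ are smooth. Averaging commutes with $d$ and preserves positivity, so $\widehat\mu\geq0$ and \eqref{eq-linear} holds for $\widehat\mu$ and $\widehat\omega$.

Define $\widehat g$, $\widehat E$ and $\eta$ by
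\[
\widehat g=ds^2+\widehat\sigma_s,\qquad\iota_{\widehat E}\,dv_{\widehat g}=\widehat\omega,\qquad\eta\,dv_{\widehat g}=\widehat\mu.
\]
The family $\sigma_s$ is continuous and piecewise smooth. So on the collar $\widehat\sigma_s=\sigma_0+O(\eps)$, and
\[
\p_s\widehat\sigma_s=\int_{-1}^1\big(1+\tau\zeta'(s/\eps)\big)\,(\p_t\sigma_t)\big|_{t=s+\tau\eps\zeta(s/\eps)}\,\varphi(\tau)\,d\tau.
\]
Consequently $\widehat\sigma_s$, $\p_s\widehat\sigma_s$ and $\widehat E$, and hence $h$, $a$ and $b$, are bounded independently of $\eps$, as are their derivatives along $\S$. Taking the trace gives $h\geq\frac12\min\{H,H_o\}-O(\eps)$, which is bounded away from zero. Finally, since $\chi'=O(\eps^{-1})$ and $dv_{\widehat g}=(1+O(\eps))\,ds\wedge d\S$,
\begin{equation}\label{eq-eta}
\eta=\chi'f+O(1).
\end{equation}

\emph{Step 3: solving for the lapse.} We solve \eqref{eq-w} with $u=1$ at $s=-\eps$. Let $c_0=\frac12\min(H-f)>0$. For constants $|c|\leq c_0$, the functions $W=H-\chi f+c$ are at least $c_0$ and have bounded derivatives along $\S$. By the bounds above and \eqref{eq-eta}, there is a constant $\Lambda$, independent of $\eps$ and $c$, with
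\[
\left|\F(W)-\eta+\chi'f\right|<\Lambda
\]
on the collar. Enlarge $\Lambda$ so that $|h-H|<\Lambda\eps$ at $s=-\eps$, and suppose that $3\Lambda\eps\leq c_0$. As $\F$ takes no $s$-derivative of its argument, the functions
\[
w_\pm=H-\chi f\pm\Lambda(s+2\eps)
\]
satisfy
\[
\p_sw_+>\F(w_+)-\eta,\qquad\p_sw_-<\F(w_-)-\eta.
\]
Initially $w_-<w<w_+$. At a first point of contact between $w$ and $w_+$, the function $h/w-h/w_+$ would attain the minimum value $0$ on the leaf. This gives $\F(w)\leq\F(w_+)$ and so $\p_sw<\p_sw_+$, which is impossible at a first contact. The same argument applies to $w_-$. Hence $w_-<w<w_+$ persists, the solution exists on the whole collar, and $|w-(H-f)|\leq3\Lambda\eps$ at $s=\eps$.

Set $(\widetilde g,\widetilde E)=(g_u,E_u)$ on the collar. Averaging changes nothing near $s=\pm\eps$. Near $s=\eps$ this gives (iii). Near $s=-\eps$ it shows that $u\equiv1$ solves the equation, so by uniqueness $(\widetilde g,\widetilde E)=(g,E)$ there. The data thus join smoothly with the rest of $\Omega$, and (i) holds. By Lemma \ref{lem-lapse},
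\[
\tfrac12\big(R(\widetilde g)-2|\widetilde E|^2\big)dv_{\widetilde g}=\widehat\mu,\qquad(\nabla_{\widetilde g}\cdot\widetilde E)\,dv_{\widetilde g}=d\widehat\omega,
\]
so (ii) is the averaged form of Step 1.
\end{proof}

\section{Asymptotically flat extensions with charge}\label{S-ext}

This section takes place in the reference manifold, and primes denote $s$-derivatives. We begin with the convexity conditions.

\begin{lemma}\label{lem-convex}
Let $0<\delta\leq1$, and let $L>0$ satisfy $L\geq\max\{\overline m,|\overline Q|\}$. Then $\S_0$ is admissible if it satisfies
\begin{equation}\label{eq-convex}
\cos\theta\geq\delta,\qquad r\geq16L/\delta^2,\qquad r^2\kappa>4L/\delta.
\end{equation}
In particular, it is admissible if $\overline m>0$ and $(\dagger)$ holds with $C_1=4\sqrt3L$ and $C_2=48L$, or if $\overline m=0$ and $(\dagger\dagger)$ holds with $C=17L/\delta^2$ and $C'=5L/\delta$.
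\end{lemma}

\begin{proof}
Follow a normal geodesic starting at radius $r_0$. Along it $r\geq r_0$, $\cos\theta\geq\delta$ and $V>\frac34$, and by \eqref{eq-sec} all sectional curvatures are at most $2L/r^3$. The Riccati equation therefore gives $A'+A^2\geq-2L/r^3$. The function $k=4L/(\delta r_0r)$ satisfies
\[
k'+k^2=-\frac{4L}{\delta r_0r^2}\left(V\cos\theta-\frac{4L}{\delta r_0}\right)<-\frac{4L}{\delta r_0r^2}\cdot\frac\delta2\leq-\frac{2L}{r^3}.
\]
Since $A>k$ initially, this inequality persists. The Riccati equation also bounds $A$ from above on finite intervals, so there are no focal points. Thus $\kappa>k\geq4L/r^2$ for all $s$. It follows that $|\overline E|^2\leq\frac1{16}\det A$ and $H_o\leq\frac{r^2}{2L}\det A$. As $\p_sV\geq-L^2/r^3$ by \eqref{eq-geod},
\[
P\geq\left(\frac34\cdot\frac{15}{16}-\frac{L}{2r}\right)\det A>0.
\]

For $(\dagger)$, note that
\[
\Ric(\nu,\nu)=\overline m\,r^{-3}(1-3\cos^2\theta)+2\overline Q^2r^{-4}\cos^2\theta
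\]
can be negative only if $\cos^2\theta>\frac13$. Since $\S_0$ is connected and $\cos\theta=1$ where $r$ is largest, \eqref{eq-convex} holds with $\delta=1/\sqrt3$. For $(\dagger\dagger)$, the conformal factor $\lambda$ is non-decreasing in the direction $\nu$, so $\kappa\geq\widetilde\kappa/\lambda$ and $r^2\kappa\geq\lambda\rho^2\widetilde\kappa$. Since $\lambda>\frac{16}{17}$, we again obtain \eqref{eq-convex}.
\end{proof}

The remainder of the section is the exterior construction of \cite{ST02,LM,Chen}. We first check that the leaves become round. The symbol $O_*$ denotes a bound as $s\to\infty$ that persists after applying $s\p_s$ and derivatives along $\S$ any number of times.

\begin{lemma}\label{lem-round}
Let $\S_0$ be admissible, and let $Y(p,s)$ be its normal geodesics, written in Cartesian coordinates with $|x|=r$. Then $Y=s\,\Theta(p)+O_*(\log s)$ for a diffeomorphism $\Theta:\S\to S^2$. Consequently
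\[
s^{-2}\sigma_s-\Theta^*g_{S^2},\qquad sH_o-2\qquad\text{and}\qquad s^2a-1
\]
are all $O_*(s^{-1}\log s)$.
\end{lemma}

\begin{proof}
We have $Y''=-\Gamma(Y)(Y',Y')$, where $\p^l\Gamma=O(r^{-2-l})$, $Y'$ is bounded, and $r$ is comparable to $s$ for $s\geq1$. By induction on the order, each derivative $Z$ of $Y$ along $\S$ satisfies
\begin{equation}\label{eq-Z}
Z''=O(s^{-2})Z'+O(s^{-3})Z+O(s^{-2}),
\end{equation}
where the last term is absent for first derivatives. Gronwall's inequality, applied to $\sup_{[1,s]}|Z'|$, gives $Z'=O(1)$ and $Z=O(s)$, which closes the induction. So $Y''=O(s^{-2})$ in every $C^l(\S)$. Integrating gives $Y'=\Theta+O(s^{-1})$ and $Y=s\Theta+O(\log s)$, with $|\Theta|=1$. Further $s$-derivatives are controlled by the geodesic equation.

It remains to show that $d\Theta$ is injective. Suppose that $d\Theta(\xi)=0$ with $\xi\neq0$, and set $Z=\p_\xi Y$ and $j=|Z|_{\overline g}$. Then $Z'=O(s^{-1})$ and $Z=O(\log s)$, so \eqref{eq-Z} gives $Z''=O(s^{-3}\log s)$. Hence $Z'$, and with it $j'$, is $O(s^{-2}\log s)$.

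On the other hand $j'\geq\kappa j>0$, and the Jacobi equation gives $j''\geq-\sec(\nu,Z)\,j$. Since $\sin\theta\to0$, \eqref{eq-sec} shows that $\sec(\nu,Z)=(1+o(1))k_1$. By \eqref{eq-geod} and $P\geq0$,
\[
rk_1\cos\theta=-\p_sV\leq V\det A/H_o\leq V\kappa.
\]
As $r/s\to1$, for large $s$ we obtain $\sec(\nu,Z)\leq\frac{3}{2s}\kappa$, and so $j''\geq-\frac3{2s}j'$. Thus $s^{3/2}j'$ is positive and eventually non-decreasing, a contradiction.
\end{proof}

\begin{prop}\label{prop-ext}
Let $\S_0$ be admissible and $\eps\geq0$. For any smooth positive initial value on $\S_\eps$, equation \eqref{eq-u} has a positive solution for all $s\geq\eps$. The data $(g_u,E_u)=(u^2ds^2+\sigma_s,\,u^{-1}\overline E)$ are asymptotically flat, with $R(g_u)=2|E_u|^2$, $\nabla\cdot E_u=0$, $Q_\infty=\overline Q$ and
\[
\m_{ADM}(g_u)-\overline m\leq\frac1{8\pi}\int_{\S_\eps}VH_o\Big(1-\frac1u\Big)\,d\S_\eps.
\]
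\end{prop}

\begin{proof}
The trace of \eqref{eq-static} over a leaf and the Gauss equation give, respectively,
\begin{align*}
\Delta V+H_o\p_sV&=V\big(2|\overline E^T|^2-\Ric(\nu,\nu)\big),\\
a&=\det A+|\overline E^T|^2-\Ric(\nu,\nu).
\end{align*}
Together with $H_o^2-b=\det A-|\overline E^T|^2$, these yield
\begin{equation}\label{eq-P}
aV-\Delta V=P=(H_o^2-b)V+H_o\p_sV.
\end{equation}

\emph{Existence.} Let $y=u^{-2}-1$ and $\alpha(s)=\min_{\S_s}2a/H_o$. By \eqref{eq-u}, we have $\p_s|y|\leq-\alpha|y|$ wherever $|y|$ attains a positive maximum on a leaf. Hence
\begin{equation}\label{eq-y}
|y|\leq\max_{\S_\eps}|y|\cdot\exp\Big(-\int_\eps^s\alpha\Big),
\end{equation}
which bounds $u$ away from zero on finite intervals. At a maximum of $u/V$ on a leaf, \eqref{eq-P} gives $\Delta u-au\leq-Pu/V\leq0$, and so $H_o\p_su\leq au$. Thus $u/V$ is bounded above on finite intervals, and the solution exists for all $s$.

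\emph{Decay.} By Lemma \ref{lem-round}, $\alpha=s^{-1}+O(s^{-2}\log s)$, so \eqref{eq-y} gives $u-1=O(s^{-1})$. With $t=\log s$, equation \eqref{eq-u} becomes
\[
(sH_o)\,\p_t(u-1)=u^2\Delta_{s^{-2}\sigma_s}(u-1)-(s^2a)\,u(1+u)(u-1).
\]
This is uniformly parabolic by Lemma \ref{lem-round}, and interior estimates give $u-1=O_*(s^{-1})$. The same lemma shows that, after rescaling, $Y$ converges smoothly to a polar coordinate map on dyadic annuli. So in Cartesian coordinates
\[
e:=g_u-\overline g=(u^2-1)\,ds^2=O_2(r^{-1}),\qquad E_u=O_1(r^{-2}).
\]
The statements about $R(g_u)$, $\nabla\cdot E_u$ and $Q_\infty$ follow from Lemma \ref{lem-lapse}.

\emph{Mass.} Let $I(s)=\int_{\S_s}V(H_o-w)\,d\S_s$, where $w=H_o/u$. From \eqref{eq-w} and $\p_sH_o=a-b$ we have
\[
\p_s(H_o-w)=\Delta(u-1)-a(u-1)-b(1-u^{-1}).
\]
Integrating by parts and using both halves of \eqref{eq-P},
\[
I'(s)=\int_{\S_s}\big(-P(u-1)+P(1-u^{-1})\big)\,d\S_s=-\int_{\S_s}P\,\frac{(u-1)^2}{u}\,d\S_s\leq0.
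\]
The ADM mass can be computed on the surfaces $\S_s$ (see \cite{Bartnik86}). Up to $O(s^{-3})$, the difference between the mass integrands of $g_u$ and $\overline g$ is
\[
(\operatorname{div}_{\overline g}e-d\operatorname{tr}_{\overline g}e)(\nu)=H_o(u^2-1)=2V(H_o-w)+O(s^{-3}).
\]
Therefore $8\pi\left(\m_{ADM}(g_u)-\overline m\right)=\lim_{s\to\infty}I(s)\leq I(\eps)$.
\end{proof}

\section{Proof of the quasi-local inequalities}\label{S-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The conditions $(\dagger)$ and $(\dagger\dagger)$ imply admissibility by Lemma \ref{lem-convex}. Fix a smooth $f$ with $f_0\leq f<H$ and a small $\eps>0$. Take the data given by Proposition \ref{prop-collar}, and continue the solution $u$ of \eqref{eq-u} beyond $s=\eps$ by Proposition \ref{prop-ext}. This produces smooth asymptotically flat data $(M,\widetilde g,\widetilde E)$ with
\begin{equation}\label{eq-upper}
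\m_{ADM}(\widetilde g)-\overline m\leq\frac1{8\pi}\int_\S V(H_o-H+f)\,d\S+O(\eps).
\end{equation}
They satisfy the same conditions on $R$ and $\nabla\cdot E$ as $(g,E)$, and $\nabla\cdot\widetilde E$ has compact support. The total charge is $\overline Q$, while the area and charge of $\S_H$ are unchanged.

The horizon is still outermost. Indeed, if a closed minimal surface met $\{s\geq-\eps\}$, then at a maximum of $s$ it would touch a leaf of positive mean curvature from the inside, which is impossible. So every closed minimal surface lies in the part of $\Omega$ where $\widetilde g=g$, and must be $\S_H$.

The corresponding case of Theorem \ref{thm-smooth} now gives \eqref{eq-RPI} for $\widetilde g$. Combine this with \eqref{eq-upper}, let $\eps\to0$, and then let $f$ tend uniformly to the continuous function $f_0$ from above. The result is \eqref{eq-main}.
\end{proof}

\end{document}
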